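\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}

\title{One-Dependent Processes and Hyperbolic Half-Turns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A stationary sequence of random bits $(X_i)$ is one-dependent if the bits before $X_0$ are independent of the bits after it. Let $m(\al)$ be the least value of $\P(X_0=X_1=1)$ among such sequences with $\P(X_0=1)=\al$, and let $m_2(\al)$ be the least value among two-block factors. De Valk showed that $m_2(\al)$ is attained by the descents of a random word or permutation when $\al\le 1/2$. In 1989, Gandolfi, Keane, and de Valk left open whether $m=m_2$.

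We prove that $m(\al)=m_2(\al)$ if and only if $\al\le 1/3$ or $\al\ge 2/3$. In particular, we construct a one-dependent sequence of fair bits whose neighboring terms differ with probability $1/2+1/(3\sqrt3)$, which exceeds the value $2/3$ given by random permutations. This two-valued sequence is not a block factor of any range.
\end{abstract}
\maketitle

\section{Introduction}
By a process we mean a stationary sequence $X=(X_i)_{i\in\mathbb Z}$ of random variables with values in $\{0,1\}$. A process is one-dependent if $(X_i)_{i<0}$ is independent of $(X_i)_{i>0}$. Its density and its two-correlation are
\[
\al(X)=\P(X_0=1),\qquad \be(X)=\P(X_0=X_1=1).
\]
We call $X$ a $k$-block factor if it has the law of $(f(U_i,\ldots,U_{i+k-1}))_{i}$, where $f$ is measurable and the $U_i$ are independent and uniform on $[0,1]$. Every two-block factor is one-dependent. For example, let $X_i=1$ exactly when $U_i>U_{i+1}$. Then $X_1\cdots X_{n-1}$ records the descents of a uniform permutation of size $n$, and we have $\al(X)=1/2$ and $\be(X)=1/6$. We refer to this as the descent process.

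The first one-dependent processes which are not two-block factors were found by Aaronson, Gilat, Keane, and de Valk \cite{AGKV}. On larger alphabets, Burton, Goulet, and Meester \cite{BGM} and Holroyd and Liggett \cite{HL} gave examples which are not $k$-block factors for any $k$. One-dependent processes also arise from determinantal point processes \cite{BDF} and from Koszul algebras \cite{PP}. Work on the walk associated to the descent process includes that of Spiro \cite{Spiro}, Fang et al.\ \cite{Fang}, and Tang \cite{Tang}.

Our subject is how small the two-correlation can be for a given density. Let $m(\al)$ be the infimum of $\be(X)$ over one-dependent processes of density $\al$, and let $m_2(\al)$ be the infimum over two-block factors of density $\al$. Clearly $m\le m_2$. Exchanging 0 and 1 shows that
\begin{equation}\label{E-Flip}
m(\al)=2\al-1+m(1-\al),\qquad m_2(\al)=2\al-1+m_2(1-\al),
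\end{equation}
so it is enough to consider $\al\le 1/2$. The function $m_2$ was determined by de Valk.

\begin{thm}[\cite{Valk}]\label{T-Valk}
We have $m_2(1/2)=1/6$. For $0\le \al<1/2$, choose $x_1=\cdots=x_n\ge x_{n+1}\ge 0$ with $\sum x_i=1$ and $\sum x_i^2=1-2\al$. Then
\[
m_2(\al)=\sum_{i<j<k}x_ix_jx_k.
\]
\end{thm}

Thus the extremal two-block factors are given by the descents of a random permutation, or of a random word whose letters have probabilities $x_i$. Gandolfi, Keane, and de Valk \cite{GKV} proved that the \emph{largest} two-correlation of a one-dependent process is always attained by a two-block factor. For the smallest they obtained partial results, and to our knowledge the following has been open since.

\begin{quest}\label{Q-Main}
Is $m(\al)=m_2(\al)$? In particular, does the descent process have the least two-correlation among one-dependent processes of density $1/2$?
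\end{quest}

We answer Question~\ref{Q-Main} for every $\al$.

\begin{thm}\label{T-Main}
We have $m(\al)=m_2(\al)$ if $\al\le 1/3$ or $\al\ge 2/3$, and $m(\al)<m_2(\al)$ if $1/3<\al<2/3$.
\end{thm}

At density $1/2$ our example is given by a pair of $3\times 3$ matrices.

\begin{thm}\label{T-Half}
There exists a one-dependent process $X$ with
\[
\al(X)=\frac12,\qquad \be(X)=\frac14-\frac{1}{6\sqrt3}=0.1537\ldots.
\]
\end{thm}

This process has $\P(X_0\ne X_1)=1/2+1/(3\sqrt3)=0.6924\ldots$. No two-block factor exceeds $2/3$, since two of the bits $f(U_1,U_2)$, $f(U_2,U_3)$, $f(U_3,U_1)$ must agree. In fact the process cannot be produced with a longer window either. We know of no earlier two-valued one-dependent process for which this has been shown.

\begin{thm}\label{T-Block}
The process constructed for Theorem~\ref{T-Half} is not a $k$-block factor for any $k$, and it is not a function of a stationary Markov chain with finitely many states.
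\end{thm}

Our constructions use a product rule which appears in Spiro's enumeration of the ballot permutations of size $2n$ with $n-1$ descents \cite[Section 5]{Spiro}. There two words are concatenated with no condition on the step which joins them. The two possibilities for that step then add up to a product, and a reversal exchanges the two resulting classes. For permutations with prescribed descents the product rule goes back to MacMahon \cite{Mac}. We keep this rule and discard the permutations. A binary string will describe a path in the hyperbolic plane, and changing one letter will reverse the direction in which the path leaves the corresponding vertex. The product rule then holds for twice the hyperbolic cosine of the distance between the ends of the path, and this quantity is automatically positive.

We do not determine the value of $m(\al)$ for $1/3<\al<2/3$, but we obtain the following estimates.

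\begin{prop}\label{P-Bounds}
We have $m(\al)\ge \al^3$ for $\al\ge 1/3$, and $m(\al)\le 2\al^2-\al+5/32$ for $3/8\le \al\le 5/8$. Moreover, as $\al$ decreases to $1/3$,
\[
m(\al)=\al^3+O\big((\al-1/3)^{3/2}\big).
\]
\end{prop}

The contribution of this paper lies in the constructions. The lower bounds are short and may overlap with the partial results of \cite{GKV}, so we prove them for completeness and claim no priority for them.

We end the introduction with some notation. The letters $r,s$ denote binary strings, $|r|$ is the length of $r$, and $\emptyset$ is the empty string. We write $0^n$ and $1^n$ for the constant strings of length $n$. If a list of complex numbers has sum 1, sum of squares $p_2$, and sum of cubes $p_3$, then its elementary symmetric functions satisfy
\begin{equation}\label{E-Newton}
e_2=\frac{1-p_2}{2},\qquad e_3=\frac{1-3p_2+2p_3}{6}.
\end{equation}

\section{Proof of Theorem~\ref{T-Half}}
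We say that a real function $W$ on binary strings is a gluing weight if
\begin{equation}\label{E-Glue}
W(r0s)+W(r1s)=W(r)W(s)
\end{equation}
for all $r$ and $s$, including the empty string. The next two lemmas are standard; see \cite{AGKV,ValkH}.

\begin{lem}\label{L-Glue}
If $X$ is one-dependent, then $r\mapsto \P(X_1\cdots X_{|r|}=r)$ is a gluing weight. Conversely, if $W$ is a nonnegative gluing weight with $W(\emptyset)>0$, then there is a one-dependent process with
\[
\P(X_1\cdots X_{|r|}=r)=\frac{W(r)}{W(\emptyset)^{|r|+1}}.
\]
\end{lem}
\begin{proof}
The first statement is the definition of one-dependence. For the second, the displayed quotient is again a gluing weight, and it equals 1 at $\emptyset$. Taking $r=\emptyset$ or $s=\emptyset$ in \eqref{E-Glue} gives the consistency conditions of Kolmogorov's extension theorem, so a stationary process with these probabilities exists. The general case of \eqref{E-Glue} says that it is one-dependent.
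\end{proof}

\begin{lem}\label{L-Linear}
Let $A_0,A_1$ be linear operators on a real vector space, $v$ a vector, and $\ell$ a linear functional such that $(A_0+A_1)y=\ell(y)v$ for all $y$. Then $W(r_1\cdots r_n)=\ell(A_{r_n}\cdots A_{r_1}v)$ is a gluing weight.
\end{lem}
\begin{proof}
Write $A_r=A_{r_n}\cdots A_{r_1}$. The left side of \eqref{E-Glue} is $\ell(A_s(A_0+A_1)A_rv)=\ell(A_rv)\ell(A_sv)$.
\end{proof}

It is thus easy to satisfy \eqref{E-Glue}, and the difficulty is to make every value of $W$ nonnegative. For this we use the hyperbolic plane, in the form
\[
\mathbb H=\{(y_0,y_1,y_2)\in\R^3:\ y_0^2-y_1^2-y_2^2=1,\ y_0>0\}.
\]

\begin{prop}\label{P-Hyp}
Let $c>1$ and $-1\le t\le 2c+1$. Define $c_{-1}=c_1=c$, $c_0=1$, and
\begin{equation}\label{E-Rec}
c_{n+2}=t(c_{n+1}-c_n)+c_{n-1}\qquad (n\ge 0).
\end{equation}
Then $c_n\ge 1$ for all $n$, and there is a one-dependent process $X$ with
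\[
\P(X_1\cdots X_n=1^n)=\frac{2c_{n+1}}{(2c)^{n+1}}\qquad(n\ge0).
\]
In particular,
\begin{equation}\label{E-Hyp}
\al(X)=\frac{c+(c-1)t}{2c^2},\qquad \be(X)=\frac{1+(c-1)t^2}{4c^3}.
\end{equation}
\end{prop}
\begin{proof}
Let $b=\sqrt{c^2-1}$, choose $\phi$ with $t=c+(c+1)\cos\phi$, and define
\[
g=\begin{pmatrix}c&b&0\\ b&c&0\\ 0&0&1\end{pmatrix}
\begin{pmatrix}1&0&0\\ 0&\cos\phi&-\sin\phi\\ 0&\sin\phi&\cos\phi\end{pmatrix},\qquad
R=\begin{pmatrix}1&0&0\\ 0&-1&0\\ 0&0&-1\end{pmatrix},\qquad
v=\begin{pmatrix}1\\0\\0\end{pmatrix}.
\]
Both factors of $g$ map $\mathbb H$ to itself. So does $R$, which is the half-turn about the point $v\in\mathbb H$.

Take $A_1=g$, $A_0=Rg$, and $\ell(y)=2(gy)_0$. Since $y+Ry=2y_0v$ for every $y\in\R^3$, we have $(A_0+A_1)y=\ell(y)v$, and Lemma~\ref{L-Linear} provides a gluing weight $W$. For any string $r$ the point $gA_rv$ lies in $\mathbb H$, and every point of $\mathbb H$ has $y_0\ge 1$. Hence $W(r)\ge 2$ for all $r$. We let $X$ be the process given by Lemma~\ref{L-Glue}.

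It remains to compute $W(1^n)=2(g^{n+1}v)_0$. We have $g^TRg=R$, so $g^{-1}=Rg^TR$. Thus $g$ and $g^{-1}$ both have top left entry $c$ and trace $t$. As $\det g=1$, the characteristic polynomial of $g$ is $z^3-tz^2+tz-1$. By the Cayley--Hamilton theorem the numbers $(g^nv)_0$ satisfy \eqref{E-Rec}, and they agree with $c_n$ for $n=-1,0,1$. Therefore $c_n=(g^nv)_0\ge 1$ and $W(1^n)=2c_{n+1}$. Finally, \eqref{E-Rec} gives $c_2=c+(c-1)t$ and $c_3=1+(c-1)t^2$, which is \eqref{E-Hyp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-Half}]
When $t=c$, the formulas \eqref{E-Hyp} become $\al(X)=1/2$ and $\be(X)=(1-c^{-1}+c^{-3})/4$. We take $t=c=\sqrt3$.
\end{proof}

The same construction handles an interval of densities.

\begin{lem}\label{L-Middle}
For $3/8\le\al\le 5/8$ we have $m(\al)\le 2\al^2-\al+5/32$. For $3/8<\al\le 1/2$ we have $m(\al)<m_2(\al)$.
\end{lem}
\begin{proof}
The first statement is \eqref{E-Hyp} with $c=2$ and $t=8\al-2$.

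The numbers $x_i$ of Theorem~\ref{T-Valk} satisfy $p_3\ge p_2^2$ by the Cauchy--Schwarz inequality. With \eqref{E-Newton} this gives
\[
m_2(\al)\ge \frac{(1-p_2)(1-2p_2)}{6}=\frac{\al(4\al-1)}{3}
\]
for $\al<1/2$, and the resulting bound also holds at $\al=1/2$. The second statement now follows from
\[
\frac{\al(4\al-1)}{3}-\left(2\al^2-\al+\frac{5}{32}\right)=\frac23\left(\al-\frac38\right)\left(\frac58-\al\right).\qedhere
\]
\end{proof}

\section{The Construction for $1/3<\al\le 3/8$}
In this range the extremal two-block factor comes from a random word on four letters, with probabilities $x,x,x,1-3x$. We will show that two of the three equal probabilities can be moved slightly off the real line. We first deal with these three letters by themselves.

\begin{prop}\label{P-Cubic}
Let $\mu=e^{(-1/2+i)\theta}$, and let $e_1,e_2,e_3$ be the elementary symmetric functions of $1,\mu,\bar\mu$. If $\theta>0$ is sufficiently small, then there is a one-dependent process with density $e_2/e_1^2$ and two-correlation $e_3/e_1^3$.
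\end{prop}

Let $V$ be the space of real sequences $(y_j)_{j\in\mathbb Z}$ satisfying
\[
y_j=e_1y_{j-1}-e_2y_{j-2}+e_3y_{j-3}.
\]
Since $e_3>0$, an element of $V$ is determined by any three consecutive terms. Let $h\in V$ have $h_0=1$ and $h_{-1}=h_{-2}=0$, so that $h_{-3}=1/e_3$. For real $t$, define $u^t\in V$ by
\[
u^t_j=h_{j-1}-th_{j-2}.
\]
Note that $u^t_{-1}=-t/e_3$, $u^t_0=0$, and $u^t_1=1$. We need to know that these sequences never fall quickly.

\begin{lem}\label{L-Slow}
If $\theta>0$ is sufficiently small, then $5u^t_{k+1}\ge 4u^t_k$ for all $k\ge 0$ and $0\le t\le 2/3$. In particular, $u_k^t>0$ for all $k\ge 1$.
\end{lem}
\begin{proof}
The case $k=0$ is clear, so let $k\ge1$. We have $\sum_{j\ge0}h_jz^j=1/((1-z)(1-\mu z)(1-\bar\mu z))$, and hence
\[
d_j:=h_j-h_{j-1}=e^{-j\theta/2}\,\frac{\sin((j+1)\theta)}{\sin\theta}\qquad (j\ge 0).
\]
In terms of these differences,
\begin{equation}\label{E-Slow}
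5u^t_{k+1}-4u^t_k=(1-t)h_{k-1}+5d_k-4td_{k-1}.
\end{equation}
Let $N=\min(k,1/\theta)$. For $\theta\le 1$ we have $|d_j|\le\min(j+1,2/\theta)$, so $|d_k|$ and $|d_{k-1}|$ are at most $2N$.

We claim that $h_{k-1}\ge \gamma N^2$ for an absolute constant $\gamma>0$, provided $\theta$ is small. If $k\theta\le 1$, then $d_j\ge (j+1)/4$ for $0\le j<k$, and summing gives $h_{k-1}\ge k^2/8$. Suppose instead that $k\theta>1$. The function $e^{-x/2}\sin x$ is integrable and of bounded variation on $[0,\infty)$, so a comparison with Riemann sums gives
\[
\theta^2h_{k-1}=\int_0^{k\theta}e^{-x/2}\sin x\,dx+O(\theta),
\]
uniformly in $k$. As a function of its upper limit, this integral increases on $[0,\pi]$, and its later local minima are the values $\frac45(1-e^{-\pi n})$ taken at $2\pi n$ for $n\ge1$. It is therefore bounded below by a positive constant when $k\theta>1$, which proves the claim.

It follows that \eqref{E-Slow} is at least $\gamma N^2/3-16N$, which is nonnegative when $N\ge N_0:=48/\gamma$. If $\theta<1/N_0$, then only the finitely many $k<N_0$ remain. For these we let $\theta\to 0$. Then $d_j\to j+1$, so \eqref{E-Slow} converges, uniformly in $t$, to
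\[
(1-t)\binom{k+1}{2}+5(k+1)-4tk\ge 5.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P-Cubic}]
We apply Lemma~\ref{L-Linear} on $V$ with
\[
v=h,\qquad \ell(y)=y_1,\qquad (A_0y)_j=y_{j+1},\qquad (A_1y)_j=y_1h_j-y_{j+1}.
\]
For every $y\in V$ we have
\begin{equation}\label{E-A1}
(A_1y)_j=(e_2y_0-e_3y_{-1})h_{j-1}-e_3y_0h_{j-2},
\end{equation}
because both sides lie in $V$ and they agree at $j=-1,0,1$. In particular, $A_1h=e_2u^{e_3/e_2}$ and $A_1u^t=tu^0$. The resulting gluing weight thus has $W(\emptyset)=e_1$, $W(1)=e_2$, and $W(11)=e_3$. By Lemma~\ref{L-Glue}, it suffices to prove that $W\ge 0$.

Consider the set
\[
\mathcal K=\{\lambda A_0^ku^t:\ \lambda\ge 0,\ k\ge 0,\ 0\le t\le 2/3\}.
\]
It contains $h=A_0u^0$ and is preserved by $A_0$, and $\ell$ is nonnegative on it by Lemma~\ref{L-Slow}. So we only need to show that $A_1y\in\mathcal K$ for $y=A_0^ku^t$.

If $k=0$, then $A_1y=tu^0\in\mathcal K$. If $k\ge 1$, then Lemma~\ref{L-Slow} gives $y_0>0$ and $y_{-1}\le \frac54y_0$. Since $e_2\to 3$ and $e_3\to 1$ as $\theta\to0$, for small $\theta$ we have
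\[
\lambda:=e_2y_0-e_3y_{-1}\ge \left(e_2-\tfrac54e_3\right)y_0\ge\tfrac32e_3y_0>0.
\]
By \eqref{E-A1} we have $A_1y=\lambda u^{t'}$ with $t'=e_3y_0/\lambda\in[0,2/3]$, as required.
\end{proof}

We now add the fourth letter.

\begin{lem}\label{L-Letter}
Let $X$ be one-dependent and $0\le p\le 1$. Then there is a one-dependent process $Z$ with
\[
\al(Z)=p^2\al(X)+p(1-p),\qquad \be(Z)=p^3\be(X)+p^2(1-p)\al(X).
\]
\end{lem}
\begin{proof}
Let the $Y_i$ be independent bits, independent of $X$, with $\P(Y_i=0)=p$. Set $Z_i=X_i$ if $Y_iY_{i+1}=00$, set $Z_i=1$ if $Y_iY_{i+1}=10$, and set $Z_i=0$ otherwise. Then $(Z_i)_{i<0}$ is a function of $(X_i)_{i<0}$ and $(Y_i)_{i\le 0}$, while $(Z_i)_{i>0}$ is a function of $(X_i)_{i>0}$ and $(Y_i)_{i\ge1}$. Hence $Z$ is one-dependent. The formula for $\al(Z)$ is immediate. The event $Z_0=Z_1=1$ occurs exactly when $Y_0Y_1Y_2=000$ and $X_0=X_1=1$, or when $Y_0Y_1Y_2=100$ and $X_1=1$.
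\end{proof}

\begin{lem}\label{L-Near}
For $1/3<\al\le 3/8$ we have $m(\al)<m_2(\al)$. Moreover, $m(\al)\le\al^3+O((\al-1/3)^{3/2})$ as $\al$ decreases to $1/3$.
\end{lem}
\begin{proof}
Let $X$ be the process of Proposition~\ref{P-Cubic}, and let $(\omega_1,\omega_2,\omega_3)=\frac{3}{e_1}(1,\mu,\bar\mu)$. The numbers $\omega_j-1$ have sum 0, and up to errors of $O(\theta^2)$ they are $\theta/3$ and $(-1/6\pm i)\theta$. Thus
\begin{equation}\label{E-Sigma}
\sigma:=-\sum(\omega_j-1)^2=\frac{11}{6}\theta^2+O(\theta^3),\qquad
\tau:=\sum(\omega_j-1)^3=\frac{37}{36}\theta^3+O(\theta^4).
\end{equation}
We have $\sum\omega_j^2=3-\sigma$ and $\sum\omega_j^3=3-3\sigma+\tau$. Applying \eqref{E-Newton} to the numbers $\omega_j/3$ gives
\[
\al(X)=\frac13+\frac{\sigma}{18},\qquad \be(X)=\frac{1}{27}\left(1+\frac\sigma2+\frac\tau3\right)=\al(X)^3+O(\sigma^{3/2}).
\]
By continuity $\sigma$ takes every small positive value, and this proves the second statement.

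For the first, fix $\al$ and define
\[
F(x)=3x^2+(1-3x)^2=\tfrac14+12\left(x-\tfrac14\right)^2,\qquad G(x)=3x^3+(1-3x)^3.
\]
Let $x_0\in[1/4,1/3)$ satisfy $F(x_0)=1-2\al$. By Theorem~\ref{T-Valk}, $m_2(\al)$ is the value of $e_3$ in \eqref{E-Newton} when $p_2=F(x_0)$ and $p_3=G(x_0)$.

For small $\theta$, the intermediate value theorem provides an $x\in(x_0,1/3)$ with
\begin{equation}\label{E-x}
F(x)-F(x_0)=\sigma x^2.
\end{equation}
Let $Z$ be given by Lemma~\ref{L-Letter} with $p=3x$. Then $\al(Z)$ and $\be(Z)$ are the second and third elementary symmetric functions of $x\omega_1,\ x\omega_2,\ x\omega_3,\ 1-3x$. These four numbers have sum 1, and they have
\[
p_2=F(x)-\sigma x^2=F(x_0),\qquad p_3=G(x)+(\tau-3\sigma)x^3.
\]
So $\al(Z)=\al$, and it remains to show that $p_3<G(x_0)$.

For $\xi\ge 1/4$ we have $G'(\xi)=\frac32(1-2\xi)F'(\xi)\le\frac34F'(\xi)$, so $G(x)-G(x_0)\le\frac34\sigma x^2$ by \eqref{E-x}. The same equation gives $12(x-1/4)^2\ge\sigma x^2$. Therefore
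\[
p_3-G(x_0)\le \tau x^3-3\sigma x^2\left(x-\frac14\right)\le x^3\left(\tau-\frac{\sqrt3}{2}\sigma^{3/2}\right).
\]
This is negative for small $\theta$ by \eqref{E-Sigma}, since $\frac{37}{36}<2<\frac{\sqrt3}{2}\left(\frac{11}{6}\right)^{3/2}$.
\end{proof}

\section{Lower Bounds for $m(\al)$}
Our lower bounds come from locating the largest root of a cubic, in the spirit of Fisher's bound on the number of triangles in a graph \cite{Fisher}.

\begin{lem}\label{L-Root}
Suppose that a one-dependent process has density $\al$ and two-correlation $\be$. Then $w^3-w^2+\al w-\be$ has a positive root whose modulus is at least that of every other root.
\end{lem}
\begin{proof}
Let $W(r)=\P(X_1\cdots X_{|r|}=r)$, and define the formal power series
\[
B_j(z)=\sum_{n\ge0}W(1^{j}0^n)z^n,\qquad H(z)=1+zB_0(z).
\]
Applying \eqref{E-Glue} with $r=1^j$ and $s=0^n$ gives $B_j+zB_{j+1}=W(1^j)H$. Using this for $j=0,1,2$, we find that
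\[
q(z)H(z)=1-z^4B_3(z),\qquad\text{where } q(z)=1-z+\al z^2-\be z^3.
\]
Hence $1/q=H/(1-z^4B_3)$ has nonnegative coefficients. Its radius of convergence is the least modulus of a root of $q$, and by Pringsheim's theorem this radius is itself a root of $q$. The result follows on setting $w=1/z$.
\end{proof}

\begin{lem}\label{L-Lower}
For $1/4\le\al\le 1/3$ we have $m(\al)\ge m_2(\al)$, and for $\al\ge 1/3$ we have $m(\al)\ge\al^3$.
\end{lem}
\begin{proof}
Consider a one-dependent process with density $\al$ and two-correlation $\be$, and let $Q(w)=w^3-w^2+\al w$. Let $\lambda$ be the root of $Q-\be$ given by Lemma~\ref{L-Root}, so that $\be=Q(\lambda)$. The three roots have sum 1, so $\lambda\ge 1/3$. As $\lambda$ is the largest real root, we also have $Q'(\lambda)\ge0$.

Suppose that $1/4\le\al\le 1/3$. The roots of $Q'$ are $(1\pm\sqrt{1-3\al})/3$, so $\lambda\ge x:=(1+\sqrt{1-3\al})/3$. Since $Q$ increases on $[x,\infty)$ and $\al=2x-3x^2$, we have
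\[
\be\ge Q(x)=x^2(1-2x).
\]
The right side equals $m_2(\al)$ by Theorem~\ref{T-Valk}, applied to the numbers $x,x,1-2x$.

Now suppose that $\al\ge 1/3$, in which case $Q$ is increasing on $\R$. The product of the other two roots is $\al-\lambda(1-\lambda)$, and it is at most $\lambda^2$. Hence $\lambda\ge\al$, and $\be\ge Q(\al)=\al^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-Main}]
By \eqref{E-Flip} we may assume that $\al\le 1/2$. If $\al\le 1/4$, then Theorem~\ref{T-Valk} applies with $n=1$ and gives $m_2(\al)=0=m(\al)$. If $1/4\le \al\le 1/3$, then equality follows from Lemma~\ref{L-Lower}. The strict inequality is Lemma~\ref{L-Near} for $1/3<\al\le 3/8$ and Lemma~\ref{L-Middle} for $3/8<\al\le 1/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P-Bounds}]
Combine Lemmas~\ref{L-Middle}, \ref{L-Near}, and \ref{L-Lower}.
\end{proof}

\section{Proof of Theorem~\ref{T-Block}}
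When $c=t=\sqrt3$, the matrix $g$ of Section 2 rotates $\mathbb H$ through an irrational multiple of $\pi$, and we will show that a block factor cannot imitate this. Irrational rotations have long been used to rule out finite Markov representations; see \cite{Fox}, and \cite{FLW} for a recent use of non-polyhedral cones to similar ends.

We need the following extension of the Perron--Frobenius theorem, which is due to Lotz \cite{Lotz}; see also \cite[Section V.4]{Schaefer}.

\begin{thm}[\cite{Lotz}]\label{T-Lotz}
Let $K$ be a positive operator on a complex Banach lattice, and suppose that its spectral radius $a>0$ is a pole of its resolvent. If $ae^{i\theta}$ lies in the spectrum of $K$, then so does $ae^{in\theta}$ for every integer $n$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{T-Block}]
Let $X$ be the process of Proposition~\ref{P-Hyp} with $c=t=\sqrt3$. The characteristic roots of \eqref{E-Rec} are $1$ and $e^{\pm i\theta}$, where $2\cos\theta=\sqrt3-1$. The algebraic conjugate $-\sqrt3-1$ of this number lies outside $[-2,2]$, so $e^{i\theta}$ is not a root of unity. Since $c_{-1}=c_1\ne c_0$, we have $c_n=C+D\cos n\theta$ with $D\neq0$. Writing $a=1/(2\sqrt3)$, we obtain
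\begin{equation}\label{E-Runs}
P_n:=\P(X_1\cdots X_n=1^n)=2a^{n+1}\big(C+D\cos((n+1)\theta)\big).
\end{equation}
As $c_n\ge1$ for all $n$, we also have $P_n^{1/n}\to a$.

Suppose that $X$ is a $k$-block factor given by a function $f$, where we may assume that $k\ge2$. Define a positive operator $K$ on $L^2([0,1]^{k-1})$ by
\[
(K\psi)(u_1,\ldots,u_{k-1})=\int_0^1 f(u_1,\ldots,u_k)\,\psi(u_2,\ldots,u_k)\,du_k.
\]
Then $P_n=\int K^n1$. The operator $K^{k-1}$ is an integral operator whose kernel takes values in $\{0,1\}$. It is therefore compact, and it satisfies $|K^{k-1}\psi|\le\|\psi\|_1$ pointwise. Using this bound twice gives $|K^{n+2k-2}\psi|\le P_n\|\psi\|_1$, and hence
\[
\|K^{n+2k-2}\|\le P_n\le\|K^n\|.
\]
Thus $K$ has spectral radius $a$. For $|z|>a$ we have
\[
\int (z-K)^{-1}1=\sum_{n\ge 0}P_nz^{-n-1}.
\]
By \eqref{E-Runs} the right side is unbounded as $z\to ae^{i\theta}$, so $ae^{i\theta}$ lies in the spectrum of $K$.

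Since a power of $K$ is compact, every nonzero point of its spectrum is isolated and is a pole of the resolvent. In particular, the spectrum contains only finitely many points of modulus $a$, and one of them is $a$ because $K$ is positive. But Theorem~\ref{T-Lotz} shows that it contains the infinitely many points $ae^{in\theta}$, which is a contradiction.

Finally, suppose that $X$ is a function of a stationary Markov chain with finitely many states. We may assume that every state has positive probability. Let $K$ be the transition matrix and $\nu$ the stationary row vector, both restricted to the states at which the function equals 1. Then $P_n=\nu K^{n-1}1$ for $n\ge1$. As $\nu$ has positive entries, $K$ again has spectral radius $a$, and by \eqref{E-Runs} it has $ae^{i\theta}$ as an eigenvalue. This contradicts Theorem~\ref{T-Lotz} in the same way.
\end{proof}

\section*{Appendix: Numerical Data}
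Taking $c=t=2$ in Proposition~\ref{P-Hyp} gives a process with rational probabilities which already answers Question~\ref{Q-Main}, since it has $\al=1/2$ and $\be=5/32<1/6$. Its weights $W(\emptyset),W(1),W(11),\ldots$ repeat the values $4,8,10,8,4,2$ with period six, and every other weight can be computed from these using \eqref{E-Glue}. The table compares it with the descent process. Both processes are invariant under reversing or complementing a string, so the table determines the probabilities of all strings of length at most four.

\begin{center}
\begin{tabular}{|l||l|l|}\hline
String & Descent process & $c=t=2$\\ \hline\hline
$11$ & $1/6$ & $10/64$\\ \hline
$10$ & $2/6$ & $22/64$\\ \hline\hline
$111$ & $1/24$ & $8/256$\\ \hline
$110$ & $3/24$ & $32/256$\\ \hline
$101$ & $5/24$ & $56/256$\\ \hline\hline
$1111$ & $1/120$ & $4/1024$\\ \hline
$1110$ & $4/120$ & $28/1024$\\ \hline
$1100$ & $6/120$ & $52/1024$\\ \hline
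$1101$ & $9/120$ & $76/1024$\\ \hline
$1001$ & $11/120$ & $100/1024$\\ \hline
$1010$ & $16/120$ & $148/1024$\\ \hline
\end{tabular}
\end{center}
\end{document}
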